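\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\QPIP}{\mathsf{QPIP}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\CCZ}{\mathrm{CCZ}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ev}[1]{\left\langle{#1}\right\rangle}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{Can Quantum Mechanics Be Tested Without Being Assumed?\\
A one-qubit verifier at linear cost.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An experimenter who handles one qubit at a time can verify any quantum
computation. The known proofs assume that the untrusted device has a density
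matrix, and so they assume part of the theory under test. We remove this
assumption at no asymptotic cost. A circuit with $t$ gates can be verified from
a single message of $O(t)$ qubits, each measured on arrival in a Pauli basis.
The prover may obey any physical theory, provided that the choice of a
measurement basis does not signal. The guarantee covers the whole output
distribution. At polylogarithmic cost, the protocol also tolerates a constant
rate of noise in transmission and detection.
\end{abstract}

\section{Overview}

Aharonov and Vazirani \cite{AV} asked how quantum mechanics (QM) can be tested
where its predictions are too expensive to compute. They proposed to replace
prediction by an interactive proof. The formal content of the proposal is the
theorem $\BQP=\QPIP^*$ of Aharonov, Ben-Or and Eban \cite{ABEM}: with a register
of three qubits, an experimenter can verify any polynomial time quantum
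computation performed by a device that she does not trust.

The resources in this theorem have since been reduced considerably. It is enough
for the verifier to prepare single qubits \cite{FK}, and a number of qubits
linear in the circuit size suffices \cite{Br,KW}. She can instead measure single
qubits, in which case one message from the prover suffices \cite{HM,FHM}, and her
detector may be noisy \cite{GHK}. She can be classical if there are two entangled
provers \cite{RUV}, or if the prover is computationally bounded \cite{Ma,QROM}.

One hypothesis is common to all of these results, and it is recorded in a
footnote of \cite{AV}. The entire system, including the prover, is assumed to
have a density matrix on a tensor product space. For someone who buys computing
time this is harmless. For someone who tests QM it is partly circular. She wants
to learn whether large systems obey the theory, and her argument starts by giving
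a large system a quantum state. Nor does the hypothesis follow from her
confidence in small systems. There are joint states in which each qubit looks
perfectly quantum, no signal can be sent, and yet no density matrix exists
\cite{Barnum,Acin}. We will see that such states fool two standard protocols with
certainty.

In this paper we show that the hypothesis can be dropped. Our verifier receives
one message, of size linear in the circuit, and measures its qubits one at a time
in the bases $X$, $Y$ and $Z$. The soundness proof makes a single physical
assumption: her choice of basis for one system does not affect the statistics of
the others. It assumes no Hilbert space for the prover, and nothing about what
her detector really measures. If the device passes her tests, its output has the
distribution that QM predicts, even though she cannot compute that distribution.
We know of no earlier single-prover protocol, with an efficient honest prover,
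that has this guarantee.

The difficulty is that without a density matrix, errors need not combine as
probabilities. They can have negative weights, and the total size of these
weights can grow exponentially with the number of faulty locations. A very rare
failure may therefore have a large effect. Our protocol deals with this in two
steps. First, the prover's state is encoded so that any deviation in the
computation is an exact linear combination of failures of local tests. Second,
the tests are hidden at every gate, so that each faulty region is suppressed by
more than it is amplified.

Section~\ref{sec:boxes} describes the adversary and Section~\ref{sec:main} states
the results. Section~\ref{sec:test} gives the protocol and proves it sound for
any network of suitably testable parts. Section~\ref{sec:magic} constructs the
non-Clifford part that universality requires, and then treats noise.

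\section{No-signaling and what it allows}\label{sec:boxes}

The prover delivers $m$ systems in a fixed order. For the $k$th system the
verifier chooses a setting $a_k\in\{X,Y,Z\}$ and sees an outcome $o_k=\pm1$. We
describe the prover and the detector together by what she observes.

\begin{deff}
A \emph{box} is a family of probability distributions $P(o|a)$ on $\{\pm1\}^m$,
indexed by $a\in\{X,Y,Z\}^m$, such that for every $k$ the sum
$\sum_{o_k}P(o|a)$ does not depend on $a_k$.
\end{deff}

In other words, a setting leaks neither to the prover nor into later uses of the
detector. The marginal on any set of systems then depends only on their own
settings. The verifier may choose a setting in the light of earlier outcomes. The
probability of a history is then $P(o|a)$, with $a$ the settings chosen along it.

Every $m$-qubit density matrix defines a box. So does every state of a theory in
which QM holds for each qubit separately \cite{Barnum}, and so does the
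Popescu--Rohrlich correlation \cite{PR}.

Pauli matrices remain useful as bookkeeping \cite{Acin}. For a Pauli string $R$,
let $\ev{R}$ be the expected product of the outcomes on the support of $R$, under
any setting that agrees with $R$ there. This is well defined by no-signaling. We
set $\ev{I}=1$ and extend $\ev{\cdot}$ linearly to all $m$-qubit operators. Then
\[
P(o|a)=\Big\langle\bigotimes_k \frac{I+o_ka_k}{2}\Big\rangle .
\]
So the probability of an event, even in an adaptive experiment, is $\ev{\cdot}$
of the sum of the projectors of its histories.

The functional $\ev{\cdot}$ may be negative on positive operators. Call an
operator \emph{readable} if it is diagonal in a product of Pauli eigenbases, and
call several operators \emph{jointly readable} if one such basis serves for all.
Jointly readable projectors $\Pi,\Pi'$ are events in a single experiment, so
\begin{equation}\label{eq:pos}
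0\le\ev{\Pi\Pi'}\le\ev{\Pi}.
\end{equation}
This is the only positivity that we may use.

A simple example shows what can go wrong. Take a quantum state and transpose one
of its qubits. This only reflects that qubit's Bloch sphere, reversing $Y$, so
the result is a box, and it is consistent with measurements along any axes.

The stabilizer test of \cite{HM} measures a graph state in $X$ and $Z$ only, so a
transposed graph state always passes it. But if the computation measures the
transposed qubit at angle $\theta$ in the $XY$ plane, it really measures at angle
$-\theta$, which inverts one gate. With $S=\mathrm{diag}(1,i)$, the circuit
$HSS^\dagger H=I$ becomes $HSSH=X$, and the verifier accepts the wrong output
with certainty.

The energy test based on Kitaev's Hamiltonian with a unary clock \cite{KSV} fails
in the same way. Transposing the $k$th clock qubit turns the Hamiltonian of a
circuit into that of the circuit with its $k$th gate inverted. The transposed
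history state of $HSSH$ thus has zero energy for the false claim that
$HSS^\dagger H$ outputs $1$.

Variants that never measure outside the $XZ$ plane escape this particular attack.
Their proofs still rely on positivity, and we do not know whether they are sound
against boxes.

\section{Interactive proofs that do not assume quantum mechanics}\label{sec:main}

\begin{deff}
A problem $L$ is in $\QPIP^{\mathrm{ns}}$ if it has a proof system with the
following properties.
\begin{itemize}
\item The honest prover runs in quantum polynomial time and sends one sequence of
qubits. He receives nothing but the input $x$.
\item The verifier is a $\BPP$ machine that measures each qubit on arrival in the
basis $X$, $Y$ or $Z$.
\item If $x\in L$, the honest prover convinces her with probability at least
$2/3$. If $x\notin L$, no box convinces her with probability more than $1/3$.
\end{itemize}
\end{deff}

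We use circuits over the universal gate set $\{H,S,\CZ,\CCZ\}$. A circuit acts on
$\ket{0\cdots0}$, touches every qubit, and is measured in the computational
basis. Our verifier produces both a verdict and an output string.\footnote{We let
her sample uniformly from finite sets. With fair coins she can do this in advance
by rejection sampling, giving up with exponentially small probability. This
changes completeness by the same amount and does not harm soundness.}

\begin{thm}\label{thm:main}
Let $C$ be a circuit with $t$ gates and output distribution $Q$, and let
$0<\eta\le1$. There is a protocol in which the prover sends $O(t/\eta^2)$ qubits
and the verifier measures each on arrival in a Pauli basis, with the following
properties. Both parties run in time polynomial in $t/\eta$. The honest prover is
always accepted, and the output then has distribution $Q$. For every box and
every set $\Omega$ of strings,
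\begin{equation}\label{eq:main}
\big|\Pr[\text{accept and output}\in\Omega]-\Pr[\text{accept}]\,Q(\Omega)\big|
\;\le\;\eta\,\Pr[\text{reject}].
\end{equation}
\end{thm}

\begin{cor}\label{cor:bqp}
$\BQP=\QPIP^{\mathrm{ns}}$. For a problem decided by circuits of size $t$, error
$2^{-\lambda}$ is achieved with $O(\lambda t)$ qubits.
\end{cor}

\begin{proof}
Take a circuit with error at most $1/4$, and take $\eta=1/3$. The verifier is
convinced if she accepts and the answer bit is $1$. For $x\notin L$,
by~\eqref{eq:main} this has probability at most
$\frac14\Pr[\text{accept}]+\frac13\Pr[\text{reject}]\le\frac13$. Now repeat
$O(\lambda)$ times and take the majority. Conditioned on the history of earlier
runs, the systems of the next run again form a box, so Azuma's inequality
applies. The reverse inclusion holds because a quantum computer can simulate both
honest parties.
\end{proof}

Since density matrices are boxes, this contains the theorem $\BQP=\QPIP^*$. It
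also keeps the single qubit, the single message and the linear size of the best
later protocols. The last assumption cannot be removed without solving the main
open problem of \cite{AV}. If settings may signal freely, the detector is just a
classical channel to the prover, and a sound protocol would verify $\BQP$ with a
classical verifier.

\section{How a weak verifier can test a box}\label{sec:test}

We begin with a single Bell measurement. The verifier cannot perform one. Even if
she could, no-signaling would not relate its result to the results of other
measurements on the same pair. Both problems disappear if the pair is stored in
three qubits. Consider the following strings.
\[
\begin{array}{c|ccc}
 & X & Y & Z\\ \hline
\text{tail} & X_1Z_3 & Z_1X_2 & Z_2X_3\\
\text{head} & X_1Z_2 & -X_2Z_3 & Z_1X_3
\end{array}
\]
Within each row the strings anticommute pairwise, and their product is
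$-iY_1Y_2Y_3$. Strings in different rows commute, and all six commute with
$Y_1Y_2Y_3$. On the subspace $Y_1Y_2Y_3=-1$, the two rows are therefore the Pauli
operators of two encoded qubits, the \emph{tail} and the \emph{head}. We call the
three physical qubits a \emph{connector}.

The settings $XZZ$, $ZXZ$ and $ZZX$ read both entries of the columns $X$, $Y$ and
$Z$ respectively. We call them the \emph{$X$-cut}, the \emph{$Y$-cut} and the
\emph{$Z$-cut}. The products of the two entries in each column are
\begin{equation}\label{eq:link}
X\otimes X\mapsto Z_2Z_3,\qquad Y\otimes Y\mapsto -Z_1Z_3,\qquad
Z\otimes Z\mapsto Z_1Z_2 .
\end{equation}
So the setting $ZZZ$, which we call the \emph{link}, performs a Bell measurement.
For each letter $\sigma$, the link and the $\sigma$-cut obtain
$\sigma\otimes\sigma$ as the same parity of the same two measurements. They
differ only on the third system. In any box, the statistics of the link are thus
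determined by those of the cuts.

\paragraph{Sources.}
We will build the computation by joining small pieces with Bell measurements. A
\emph{source} is a constant size object with three parts.
\begin{itemize}
\item It has \emph{exposed} qubits, namely at most three \emph{legs} and at most
one \emph{center}, and an ideal pure state $\psi$ on them.
\item It may have \emph{inner} qubits, and it has an actual pure state $\gamma$
on the exposed and inner qubits together.
\item It has a \emph{reading procedure}. This tosses coins and measures the inner
qubits in Pauli bases determined by the coins. From the coins and the outcome $y$
it computes a Pauli string $\phi$ on the exposed qubits, called the \emph{frame}.
\end{itemize}
The verifier treats the exposed qubits as though $\phi$ had been applied to them.
This only changes the signs of Pauli outcomes. When she reads a Pauli string $p$
on the exposed qubits, the operator she actually reads is, on average over the
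coins,
\[
\Theta(p)=\EE\sum_y \phi p\phi\otimes\Pi_y ,
\]
where $\Pi_y$ is the projector for the outcome $y$.

A \emph{check} is a readable projector $f$ on the source with $f\gamma=0$. An
operator \emph{fits} $p$ if, on each leg, its Pauli expansion uses only $I$ and
the letter that $p$ has on that leg.

\begin{deff}\label{def:testable}
A source is \emph{testable} if for every Pauli string $p$ on its exposed qubits,
\begin{equation}\label{eq:testable}
\Theta(p)=\bra{\psi}p\ket{\psi}\,I+\sum_f c_{p,f}\,f ,
\end{equation}
where the $c_{p,f}$ are real and the sum is over checks that fit $p$.
\end{deff}

Every stabilizer state $\psi$ gives a testable source. Take no inner qubits and
$\gamma=\psi$, and let the frame be a uniformly random element of the stabilizer
group. If neither $p$ nor $-p$ is in the group, then
$\Theta(p)=0=\bra\psi p\ket\psi$. If $\epsilon p$ is in the group, with
$\epsilon=\pm1$, then $\Theta(p)=p=\epsilon I-2\epsilon f$ for the check
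$f=(I-\epsilon p)/2$.

A \emph{network} is a simple graph of degree at most three, with oriented edges
and a testable source at each vertex $v\in V$. The source has one leg for each
incident edge, and it is taken from a fixed finite collection. For each source,
fix a nonempty list of checks containing those in~\eqref{eq:testable}, with a
product basis for each. Let $\kappa$ be a constant that bounds both the length of
every list and every sum $\sum_{p,f}|c_{p,f}|$.

An \emph{ideal experiment} on the network starts from $\bigotimes_v\psi_v$ and
measures the two legs of every edge in the Bell basis. It then measures the
centers in a fixed order, in Pauli bases chosen efficiently from earlier
outcomes, and computes an output string.

\begin{prop}\label{prop:network}
The conclusions of Theorem~\ref{thm:main} hold for the output distribution $Q$ of
any ideal experiment, with $|V|$ in place of $t$.
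\end{prop}

\paragraph{The prover's state.}
Let $M=\lceil\kappa(1+\kappa)^{10}/\eta\rceil$ and $N=4M+1$. The prover prepares
$N$ copies of $\gamma_v$ for every $v$. He encodes each leg of each copy by the
repetition code $\ket{b}\mapsto\ket{b}^{\otimes N}$. This gives $N$ \emph{ports},
one facing each copy of the neighbor at the other end of the leg. For every edge
$u\to v$, every copy of $u$ and every copy of $v$, he stores the two ports that
face each other as the tail and head of one connector.

The resulting state $\Psi$ has $O(N^2|V|)=O(|V|/\eta^2)$ qubits. He sends the
connectors and the inner qubits first. He then sends the centers, vertex by
vertex, in the order of the ideal experiment.

A \emph{star} $s$ at $v$ consists of one copy of $v$, the \emph{hub}, and one
copy of each neighbor of $v$, the \emph{tips}. Its \emph{spokes} are the
connectors between the hub and the tips. A star turns a Pauli string $O$ on the
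source at $v$ into a signed physical Pauli string $O[s]$, as follows.
\begin{itemize}
\item Letters on the center and on inner qubits act on those qubits of the hub.
\item A letter $\sigma$ on a leg acts on the hub's port in the spoke of that leg.
If $\sigma$ is $X$ or $Y$, we also apply $X$ to the other $N-1$ ports of the leg.
\item Letters on ports are replaced by the strings in the table.
\end{itemize}
We extend $O\mapsto O[s]$ linearly. These are the usual logical operators of the
repetition code, so $O[s]$ acts on $\Psi$ as $O$ acts on the hub's copy of
$\gamma_v$. Operators that come from different hubs commute.

If $f$ is a check, then $f[s]$ is a readable projector with $f[s]\Psi=0$. To read
it, measure the hub's center and inner qubits in the basis of $f$. Put each spoke
in the cut for the letter that $f$ uses on that leg, if there is one, and put the
other connectors at the hub in the $X$-cut.

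\paragraph{The verifier's protocol.}
\begin{enumerate}
\item Independently for each $v$, she assigns roles to the $N$ copies by a
uniformly random permutation. One copy is \emph{live}. For $j=1,\dots,M$, one
copy is the hub of \emph{trap} $(v,j)$, and for each neighbor $u$, one copy is a
tip of trap $(u,j)$. Any remaining copies are unused. This defines a star
$s_{v,j}$ for each trap, and a \emph{live star} $s_v$ whose hub and tips are the
live copies.
\item For each trap she picks a check $f_{v,j}$ uniformly and independently from
the list of $v$.
\item She links every connector between two live copies. She puts each spoke of a
trap in the cut required by its check. She puts all remaining connectors in the
$X$-cut.
\item She measures the center and inner qubits of each trap hub in the basis of
its check. The trap \emph{fails} if $f_{v,j}[s_{v,j}]$ has value $1$. She accepts
if no trap fails.
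\item She runs the reading procedure on each live copy. For an edge $u\to v$, let
$B_\sigma=\sigma[s_u]\,\sigma[s_v]$, with $\sigma$ placed on the two legs of that
edge. She takes the values of $B_X$ and $B_Z$ as the Bell outcome of the edge.
She continues the ideal experiment on the live centers, correcting all signs by
the frames, and returns its output.
\end{enumerate}
All other qubits are measured in $Z$ and ignored.

These instructions do not conflict. Each copy has one role, so a connector is a
spoke of at most one trap, and no spoke of a trap touches a live copy. Every
connector at a live copy or trap hub that is not one of that hub's spokes is in
the $X$-cut. In particular, $B_X$ and $B_Z$ can be read, by~\eqref{eq:link}.

\begin{proof}[Proof of Proposition~\ref{prop:network}]
The honest prover fails no trap. Since he is a box, completeness follows
from~\eqref{eq:main}. So fix a box and a set $\Omega$. Below, $\EE$ averages over
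the roles and the checks, and
\[
A=\prod_{v,j}\big(I-f_{v,j}[s_{v,j}]\big)
\]
is the projector for acceptance.

\medskip\noindent\emph{Step 1: expanding in failed checks.}
Let $E$ be the operator on the exposed qubits for the event that the ideal
experiment has output in $\Omega$. Then $0\le E\le I$, and the expectation of $E$
in $\bigotimes_v\psi_v$ is $Q(\Omega)$. Expand $E=\sum_p e(p)\,p$ in Pauli strings
$p=\bigotimes_v p_v$. The Bell projectors are
\[
\tfrac14\big(I+b\,X\otimes X+b'\,Z\otimes Z-bb'\,Y\otimes Y\big),\qquad b,b'=\pm1 .
\]
Hence $e(p)=0$ unless $p$ is \emph{matched}, meaning that it has the same letter
on the two legs of every edge.

By~\eqref{eq:link}, the operators $B_X,B_Y,B_Z$ of an edge are jointly readable
in the protocol's setting, and $B_XB_Z=-B_Y$. So the physical projector for the
Bell outcome $(b,b')$ is $\frac14(I+bB_X+b'B_Z-bb'B_Y)$. This is the image of the
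Bell projector under the linear map $p\mapsto\prod_v p_v[s_v]$. Different edges
and centers use disjoint qubits, so the same map sends the projector of each
history of the ideal experiment to that of the corresponding physical history.
Correcting by the frames replaces each $p_v$ by $\phi_vp_v\phi_v$. Summing over
histories and inner outcomes, and averaging over the independent coins of the
sources, we get
\[
\Pr[\text{accept and output}\in\Omega]
=\sum_p e(p)\;\EE\Big\langle A\prod_v\Theta_v(p_v)[s_v]\Big\rangle .
\]

Substitute~\eqref{eq:testable} and multiply out. Let $F$ be the set of vertices
that contribute a check, and write $p_F=(p_v)_{v\in F}$ and $f_F=(f_v)_{v\in F}$.
The probability becomes
\begin{equation}\label{eq:expand}
\sum_{F\subseteq V}\ \sum_{p_F,\,f_F}
e_F(p_F)\,\Big(\prod_{v\in F}c_{p_v,f_v}\Big)\,\mu(F,f_F),
\qquad
\mu(F,f_F)=\EE\Big\langle A\prod_{v\in F}f_v[s_v]\Big\rangle .
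\end{equation}
Here $e_F(p_F)$ is the sum of $e(p)\prod_{v\notin F}\bra{\psi_v}p_v\ket{\psi_v}$
over all $p$ that extend $p_F$. If $n_v$ is the number of exposed qubits at $v$,
then
\[
e_F(p_F)=\tr\Big[E\,\Big(\bigotimes_{v\in F}2^{-n_v}p_v\otimes
\bigotimes_{v\notin F}\ket{\psi_v}\bra{\psi_v}\Big)\Big].
\]
The operator multiplying $E$ has trace norm $1$, so $|e_F(p_F)|\le1$. This is
where the exponentially many terms of the quantum computation cancel, before any
absolute value is taken.

The term $F=\emptyset$ of~\eqref{eq:expand} is exactly
$Q(\Omega)\Pr[\text{accept}]$. It remains to bound the other terms.

\medskip\noindent\emph{Step 2: exchanging the computation with traps.}
Consider a nonzero term with $F\neq\emptyset$. Its string $p_F$ extends to a
matched string $p$, and each $f_v$ fits $p_v$. Therefore the factors of $A$ and
the projectors $f_v[s_v]$, $v\in F$, are jointly readable. To see this, start from
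the protocol's setting. Replace each link by the cut for the letter of $p$ on that
edge, using any cut if the letter is $I$. Measure the center and inner qubits of
the live copy of each $v\in F$ in the basis of $f_v$. So $\mu(F,f_F)\ge0$,
and by~\eqref{eq:pos} we may drop any of these factors to get an upper bound.

For each $F$, fix a maximal subset $K=K(F)\subseteq F$ whose vertices are at
pairwise distance at least $3$. Let $T=K\times\{1\}$, a set of traps. Drop the
factors $f_v[s_v]$ with $v\notin K$, and the factors of $A$ that belong to $T$:
\[
\mu(F,f_F)\le\EE\Big\langle\prod_{v\in K}f_v[s_v]
\prod_{(u,j)\notin T}\big(I-f_{u,j}[s_{u,j}]\big)\Big\rangle .
\]

Now change the roles. For each $v\in K$, exchange the live copy of $v$ with the
hub of trap $(v,1)$. At each neighbor of $v$, exchange the live copy with the tip
of trap $(v,1)$. The closed neighborhoods of the vertices in $K$ are disjoint, so
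this is a bijection of role assignments. It turns $s_v$ into $s_{v,1}$ for every
$v\in K$, and it leaves all traps outside $T$ unchanged. We may therefore replace
$s_v$ by $s_{v,1}$ on the right hand side.

What results is a probability in the actual protocol. It is the probability that
the set of failing traps is exactly $T$, conditioned on $f_{v,1}=f_v$ for all
$v\in K$. The condition has probability at least $\kappa^{-|K|}$, so
\[
\mu(F,f_F)\le\kappa^{|K|}\Pr[\text{the set of failing traps is }T].
\]

Let $\pi(K)$ be the probability that exactly one trap fails at each vertex of
$K$, and none fails elsewhere. The joint distribution of roles and checks is
invariant under permuting the $M$ traps of any one vertex. The $M^{|K|}$ ways for
this event to happen are thus equally likely, and
\begin{equation}\label{eq:mu}
\mu(F,f_F)\le(\kappa/M)^{|K|}\,\pi(K).
\end{equation}

\medskip\noindent\emph{Step 3: summing.}
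By maximality, every vertex of $F$ is within distance $2$ of $K(F)$. A ball of
radius $2$ has at most $1+3+6=10$ vertices. So for a given $K$, all sets $F$ with
$K(F)=K$ lie in one set of size at most $10|K|$, and
\[
\sum_{F:\,K(F)=K}\ \sum_{p_F,\,f_F}\ \prod_{v\in F}|c_{p_v,f_v}|
\;\le\;(1+\kappa)^{10|K|}.
\]
Together with~\eqref{eq:mu} and $|e_F|\le1$, this bounds the terms
of~\eqref{eq:expand} with $F\ne\emptyset$, in total absolute value, by
\[
\sum_{K\neq\emptyset}\Big(\frac{\kappa(1+\kappa)^{10}}{M}\Big)^{|K|}\pi(K)
\;\le\;\eta\sum_{K\neq\emptyset}\pi(K).
\]
The events that define $\pi(K)$ are disjoint for different $K$, and each of them
implies rejection. The last sum is therefore at most $\Pr[\text{reject}]$, which
proves~\eqref{eq:main}.
\end{proof}

\section{Further complications: Where does the magic come from?}\label{sec:magic}

So far the only testable sources are stabilizer states, and their networks can be
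simulated classically. If the verifier trusted her detector, she could reach
universality by measuring some centers at $45$ degrees, since that observable is
a linear combination of $X$ and $Y$. But this linear relation is itself a law of
QM, and a box with a fourth setting need not obey it. The non-Clifford resource
must come from the prover, and it must be certified by Pauli measurements.

\begin{lem}\label{lem:magic}
There is a testable source with three legs, no center, and ideal state
$\psi=\CCZ\ket{{+}{+}{+}}$.
\end{lem}

The idea is to let the verifier apply a random symmetry of $\psi$. This reduces
every observable to a combination of the symmetries themselves. Extra ancillas
then make each symmetry into something she can test.

\begin{proof}
We use one observation twice. Suppose that $D$ is Hermitian and readable, fits
$p$, and satisfies $D\gamma=0$. Then $D$ is a real combination of checks that fit
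$p$. Indeed, its spectral projectors for nonzero eigenvalues are such checks,
because they are polynomials in $D$ without constant term.

\medskip\noindent\emph{The symmetries.}
For $x\in\mathbb{F}_2^3$ let $U_x=\CCZ\,X^x\,\CCZ$. These are commuting Hermitian
unitaries that form a group and fix $\psi$. We have $U_x=X^xg_x$, where $g_x$ is
diagonal with entries
\[
g_x(z)=(-1)^{z_1z_2z_3+(z_1+x_1)(z_2+x_2)(z_3+x_3)} .
\]
The exponent has degree at most two in $z$, so $U_x$ is a Clifford operator. Also
$g_x(z+x)=g_x(z)$, so $U_x$ is a combination of strings $X^xZ^w$ with
$w\cdot x=0$. These strings commute with each other.

The eight states $Z^w\psi$ are joint eigenvectors of the $U_x$, with distinct
characters. So any operator that commutes with all $U_x$ is a linear combination
of them. In particular, for every Pauli string $p$ there are real $\alpha_x$ with
\begin{equation}\label{eq:twirl}
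\frac18\sum_xU_x\,p\,U_x=\sum_x\alpha_xU_x,
\qquad \sum_x\alpha_x=\bra\psi p\ket\psi .
\end{equation}
The second equation is the expectation of the first in $\psi$.

\medskip\noindent\emph{The state.}
Start with $\psi$ on the three legs. For each of the $63$ Pauli strings $L\ne I$,
in a fixed order, add an inner qubit $q_L$ in the state $\ket+$, and apply $L$ to
the legs controlled on $q_L$. Then do the same for each of the six strings
$R\in\{Z_i,\,Z_iZ_j\}$, with new inner qubits $q'_R$. Call the resulting isometry
$J$, and let $\gamma=J\psi$.

Let $r(L)$ act as $X$ on $q_L$, and as $Z$ on every $q_{L'}$ such that $L'$
precedes $L$ and anticommutes with it. Set $r(I)=I$ and extend $r$ linearly. Then
\[
r(L)\,J=J\,L .
\]
Indeed, flipping $q_L$ inserts one extra $L$ in the sequence of operators applied
to the legs. Moving it to the start of the sequence produces exactly the signs
that the $Z$'s cancel.

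If $L$ and $L'$ are distinct and commute, then $r(L')$ acts trivially on $q_L$.
So the images of commuting strings are jointly readable. It follows that
$r(U_x)$ is readable, and $r(U_x)\gamma=JU_x\psi=\gamma$. It acts trivially on
the legs, so it fits every $p$. By the observation,
\begin{equation}\label{eq:sym}
r(U_x)-I\ \text{ is a combination of checks that fit } p .
\end{equation}

\medskip\noindent\emph{The reading procedure.}
Measuring $q_L$ in $Z$ applies $I$ or $L$ to the legs, according to the outcome,
and likewise for $q'_R$. Measuring $q'_R$ in $Y$ applies $e^{\pm i\pi R/4}$, and
these two rotations differ by $R$ up to a phase. The operator $g_x$ is, up to
sign, a product of $\CZ$ and $Z$ gates, and
$\CZ_{ij}\propto e^{i\pi(Z_iZ_j-Z_i-Z_j)/4}$. So up to a Pauli operator and a
phase, $U_x$ is the product of $e^{i\pi R/4}$ over some subset of the six
strings $R$.

The procedure picks $x$ uniformly. It measures $q'_R$ in $Y$ for $R$ in this
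subset, and all other inner qubits in $Z$. For each outcome $y$, the operator
applied to $\psi$ is then proportional to $\phi U_x$ for a known Pauli string
$\phi$. We take $\phi$ as the frame. Flipping the outcome on $q_L$ multiplies
$\phi$ by $U_xLU_x$, up to a phase.

Let $\Theta_x(p)=\sum_y\phi p\phi\otimes\Pi_y$ for this $x$, so that $\Theta(p)$
is the average of the $\Theta_x(p)$. Since
$(\phi p\phi)(\phi U_x)=(\phi U_x)(U_xpU_x)$, we have
\[
\Theta_x(p)\,J=J\,U_xpU_x=r(U_xpU_x)\,J .
\]
Suppose $p\neq I$ and write $U_xpU_x=\pm L$. Flipping the outcome on $q_L$
multiplies $\phi$ by $p$, up to a phase, and this does not change $\phi p\phi$.
So $\Theta_x(p)$ acts trivially on $q_L$. On every other $q_{L'}$, both
$\Theta_x(p)$ and $r(L)$ are diagonal in $Z$. On the $q'_R$ and on the legs,
$r(L)$ is trivial. Hence $\Theta_x(p)-r(U_xpU_x)$ is readable, fits $p$, and
annihilates $\gamma$. For $p=I$ it is zero. By the observation, it is a
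combination of checks that fit $p$.

Write $\equiv$ for equality modulo such combinations. Averaging over $x$ and
using~\eqref{eq:twirl} and~\eqref{eq:sym},
\[
\Theta(p)\equiv\sum_x\alpha_x\,r(U_x)\equiv\sum_x\alpha_x\,I
=\bra\psi p\ket\psi\,I . \qedhere
\]
\end{proof}

To assemble a circuit from these sources we use a standard form of
measurement-based computation \cite{RBB,GC}.

\begin{fact}\label{fact:mbqc}
From a circuit with $t$ gates one can efficiently compute a graph $G_0$ with
$O(t)$ vertices and degree at most three, together with disjoint triples of
vertices of degree at most two, such that the following samples the circuit's
output. Prepare each triple in $\CCZ\ket{{+}{+}{+}}$ and every other vertex in
$\ket+$. Apply $\CZ$ along the edges. Measure the vertices in a fixed order, each
in $X$ or $Y$, with the bases and the final output computed efficiently from the
outcomes.
\end{fact}

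For completeness we recall the reason. Gate teleportation replaces a $\CCZ$ gate
by one $\CCZ$ state, a constant number of Clifford gates and measurements, and
classically controlled $\CZ$ and $Z$ corrections. A classically controlled $\CZ$
consists of two fixed CNOT gates and three classically controlled gates
$S^{\pm1}$. In the one-way model each wire becomes a path and each fixed $\CZ$
becomes an edge, with padding to keep the degree at three. An optional
$S^{\pm1}$ becomes a choice between measuring $X$ and $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Orient the edges of $G_0$ arbitrarily. For each triple add a new vertex, with
edges directed to the three members of the triple, and give it the source of
Lemma~\ref{lem:magic}. The degree is still at most three. Give each vertex $v$ of
$G_0$ the following stabilizer source. Take
$(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$ on a center and the legs of $v$, and
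apply $H$ to each leg that belongs to an edge of $G_0$ directed into $v$.

The Bell state $(Z^\alpha\otimes X^\beta)(\ket{00}+\ket{11})/\sqrt2$ has overlap
$\frac12(-1)^{zz'+\alpha z+\beta z'}$ with $\ket z\otimes H\ket{z'}$. So the Bell
measurement on an edge of $G_0$ applies $\CZ$ to the two centers, up to known $Z$
gates. The overlap of the same Bell state with $\ket z\otimes\ket{z'}$ is
$(-1)^{\alpha z}/\sqrt2$ if $z'=z\oplus\beta$, and zero otherwise. So the Bell
measurements on the new edges load the $\CCZ$ states into the triples, up to
known Pauli gates.

The centers are thus left in the state of Fact~\ref{fact:mbqc}, up to a known
Pauli operator, which only changes the signs of the outcomes. We obtain an ideal
experiment with $O(t)$ vertices and output distribution $Q$, and
Proposition~\ref{prop:network} applies.
\end{proof}

The remaining complication is noise, which would trip the traps of an honest
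prover. Since we assumed nothing about what the detector measures, the transversal
encoding used in \cite{GHK} can be applied without revisiting soundness.

\begin{thm}\label{thm:noise}
Fix $\eta$ and $\epsilon<1/21$. Suppose that each qubit sent by the honest prover
is, independently with probability at most $\epsilon$, corrupted arbitrarily in
transit or in the detector. For $0<\delta<1/2$ there is a protocol with
$O(t\log^3(t/\delta))$ qubits that satisfies~\eqref{eq:main} for every box. With
the honest prover, its verdict and output are within total variation distance
$\delta$ of those of the noiseless protocol.
\end{thm}

\begin{proof}
Encode each of the $m=O(t)$ qubits of $\Psi$ in $\ell$ levels of Steane's
seven-qubit code \cite{Steane}. Measuring all seven qubits of a code block in the
same basis $X$, $Y$ or $Z$ yields a Hamming codeword. Its parity is the
corresponding logical outcome, up to a known sign. The verifier measures each
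block in this way and decodes recursively.

Call a qubit bad if it is corrupted, and call a block bad if at least two of its
seven sub-blocks are bad. A block that is not bad decodes to its noiseless value.
The probability of being bad satisfies $\epsilon_{k+1}\le21\epsilon_k^2$ from one
level to the next, so $\epsilon_\ell\le(21\epsilon)^{2^\ell}$. For a suitable
$\ell$ with $2^\ell=O(\log(m/\delta))$, no top level block is bad except with
probability $\delta$. The block length is $7^\ell=O(\log^3(t/\delta))$.

For soundness, regard a block together with its decoder as one system with three
settings and two outcomes. If the physical systems form a box, so do the blocks,
and Theorem~\ref{thm:main} applies to them.
\end{proof}

We close with a question raised at the end of \cite{AV}. Could a theory agree
with QM on simple experiments and still obey the extended Church--Turing thesis?
Take $\eta=1$, so that $\Psi$ is prepared by a circuit of constant depth and each
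trap involves at most $w$ qubits, for an absolute constant $w$.

\begin{cor}\label{cor:straw}
Suppose that on every set of $w$ systems, and for every setting, a box agrees with
$\Psi$ to within total variation distance $\delta$. Then the verifier's output,
taken regardless of her verdict, is within distance $O(t\delta)$ of $Q$.
\end{cor}

\begin{proof}
Each trap fails with probability at most $\delta$, so
$\Pr[\text{reject}]\le M|V|\delta=O(t\delta)$. By~\eqref{eq:main},
$|\Pr[\text{output}\in\Omega]-Q(\Omega)|\le2\Pr[\text{reject}]$ for every $\Omega$.
\end{proof}

Consider a no-signaling theory that reproduces these constant size marginals of
constant depth states, with error at most a small constant times $1/t$. Such a
theory reproduces every quantum computation. Unless $\BQP=\BPP$, no efficient
classical algorithm can generate its outcomes as the settings are supplied.

\section{Summary}

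Testing QM at high complexity does not require assuming that the tested system
has a quantum state. Constant size consistency checks, together with
no-signaling, force the output of a computation to be the one that QM predicts.
One message of linear size suffices, and the experimenter measures one qubit at a
time.

The result has clear limits. Whether a classical verifier suffices with no
physical or computational assumption remains open. Our constants are enormous,
and we have not tried to make them practical. Error $2^{-\lambda}$ costs a factor
$\lambda$ in size, and we do not know whether an additive cost is possible.
Theorem~\ref{thm:noise} covers the channel and the detector, and takes the
prover's own preparation to be reliable. It would also be interesting to know how
much signaling the protocol can tolerate.

\section{Related Work}

The closest protocols are those of Hayashi and Morimae \cite{HM} and of Kashefi
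and Wallden \cite{KW}. From the first we take the one-way, measurement-only
setting. From the second we take the layout with several copies of each vertex
and a connector for each pair of adjacent copies, which builds on the traps of
Fitzsimons and Kashefi \cite{FK}. Both prove soundness against quantum provers.
Morimae and Fujii \cite{MF} showed that in the measurement-only setting
\emph{privacy} follows from no-signaling alone. Theorem~\ref{thm:main} gives the
same for soundness.

Building a graph state from Bell measurements on small pieces follows Verstraete
and Cirac \cite{VC}. Expanding a link in terms of cuts is the wire cutting
identity of Peng, Harrow, Ozols and Wu \cite{PHOW}. The connector makes that
identity hold for boxes. Twirling a magic state over its Clifford symmetries is
due to Bravyi and Kitaev \cite{BK}, and Step~3 is a Peierls type count.

Barnum et al.\ \cite{Barnum} and Ac\'in et al.\ \cite{Acin} characterized the
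correlations allowed by local QM and no-signaling. The latter showed that with
three or more parties they exceed the quantum ones. Lee and Hoban \cite{LH}, and
recently Bharti \cite{Bh}, study proof systems in general physical theories.
Kalai, Raz and Rothblum \cite{KRR} gave multi-prover proofs with no-signaling
soundness for all of $\mathsf{EXP}$. Applied to a quantum circuit, these require
the honest provers to simulate it classically. Finally, Bouland, Huang,
Natarajan, Shalit and Tal \cite{BHNST} recently showed that a single-prover proof
system for $\BQP$ with a classical verifier and unconditional soundness would
need non-relativizing techniques.

\end{document}
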